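\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Short Proof of the Existence of a Pair Potential with Prescribed Density and Pair Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At small activity, a summable pair potential on $\mathbb{Z}^d$
determines an infinite volume Gibbs measure. Koralov proved a
converse: a small density $\rho_1$ and a pair correlation function
close to $\rho_1^2$ always come from some pair potential and some
activity. We give a short, self-contained proof of his theorem. The
cluster expansion and the estimates on Ursell functions are replaced
by one identity, which expresses the covariance of the field through
the resolvent of the Kirkwood--Salsburg matrix.
\end{abstract}

\medskip
\noindent {\bf Key words}: Gibbs Measure, Pair Potential, Inverse
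Problem, Correlation Functions, Kirkwood--Salsburg Equations.

\medskip
\noindent {\bf MSC Classification}: 60G55, 60G60, 82B20.

\section{Introduction}

A translation invariant random subset of $\mathbb{Z}^d$ has a density
$\rho_1$, the probability that it contains the origin, and a pair
correlation function $\rho_2(x)$, the probability that it contains
both the origin and a second point $x$. Suppose that $\rho_1$ and
$\rho_2$ are prescribed. Are they realized by a Gibbs measure with a
pair interaction?

Realizability at low density by some point process was proved by
Ambartzumian and Sukiasian \cite{AS} and, more generally, by Kuna,
Lebowitz, and Speer \cite{KLS}. Their constructions do not produce a
pair potential. Koralov answered the question for small data, on the
lattice in \cite{K1} and for hard core systems in $\mathbb{R}^d$ in
\cite{K2}. More recently Frommer, Kuna, and Tsagkarogiannis
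\cite{FKT} recovered the pair interaction of a given Gibbs measure
from its correlation functions of all orders. We know of no proof of
the lattice existence theorem other than the one in \cite{K1}.

The difficulty is to show that $\rho_2-\rho_1^2$, after its leading
term is removed, is small and depends on the potential in a Lipschitz
way, both in the $\ell^1$ norm. In \cite{K1} this rests on the algebra
of Ursell functions, the cluster expansion, a recurrence relation and
a bound taken from Ruelle's book \cite{R}, and a further induction
comparing the Ursell functions of two potentials. Hanke, working in
the continuum, obtained differentiability with respect to the
potential in $L^\infty$ from the Kirkwood--Salsburg equations
\cite{H1}, but he too turned to cluster expansions for the $L^1$ norm
\cite{H2}.

In this paper we show that on the lattice the Kirkwood--Salsburg
equations are enough. The function $\rho_2-\rho_1^2$ is a bilinear
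expression in the resolvent of these equations, and its $\ell^1$ norm
is at most the square of the norm of the resolvent. All the estimates
then come from a geometric series. No result of statistical mechanics
is assumed, not even the existence of the infinite volume limit.

Several ingredients are borrowed. The plan of isolating the leading
terms of $\rho_1$ and $\rho_2-\rho_1^2$ and applying the contraction
principle is Koralov's. Solving the Kirkwood--Salsburg equations by a
geometric series is classical \cite[Chapter 4]{R}. For lattice gases,
Gallavotti and Miracle-Sol\'e \cite{GM} used equations of this kind to
obtain analyticity in the potential and cluster properties. Our
identity (\ref{cov}) is, formally, the derivative of the equations
with respect to the activity at one site; related equations for
truncated correlations are studied in \cite{DRS}. What we add is the
use of this identity in place of the Ursell function estimates.

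\section{Notation and Statement of the Result}

We describe a pair potential $\Phi$ by the function
$g=e^{-\Phi}-1$. For a function $f$ on $\mathbb{Z}^d$ or on
$\mathbb{Z}^d\setminus\{0\}$ we write $\|f\|=\sum_{x\neq0}|f(x)|$. The
conditions imposed on the potential in \cite{K1} are that, for some
constants $a$ and $c$,
\begin{equation}\label{as1}
g(x)\geq -a>-1\quad\text{for } x\neq0,
\end{equation}
\begin{equation}\label{as2}
g(0)=-1,\qquad g(x)=g(-x),\qquad \|g\|\leq c<\infty .
\end{equation}

Let $\mathcal{F}$ be the family of finite subsets of $\mathbb{Z}^d$,
including the empty set. The Gibbs measure $\mu^\Lambda$ in
$\Lambda=[-k,k]^d\cap\mathbb{Z}^d$ with activity $z>0$ gives to each
configuration $S\subseteq\Lambda$ a probability proportional to
\[
w(S)=z^{|S|}\prod_{\{x,y\}\subseteq S,\ x\neq y}\bigl(1+g(x-y)\bigr).
\]
Its correlation functions are
$\rho^\Lambda(X)=\mu^\Lambda(S\supseteq X)$, $X\in\mathcal{F}$. This
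agrees with the definition by ordered tuples in \cite{K1}, since a
tuple with a repeated point has weight zero and a set $S$ has $|S|!$
orderings.

We say that the system $(z,\Phi)$ has an \emph{infinite volume limit}
if, as $k\to\infty$, the finite-dimensional distributions of
$\mu^\Lambda$ converge to those of a translation invariant probability
measure $\mu$. We then put
\[
\rho(X)=\mu(S\supseteq X),\qquad \rho_1=\rho(\{0\}),\qquad
\rho_2(x)=\rho(\{0,x\})\quad(x\neq0),
\]
and $\rho_2(0)=0$. Our aim is to prove the following theorem.

\begin{theorem}[Koralov \cite{K1}]\label{main}
For each $0<r<1$ there is $\varepsilon_0>0$ with the following
property. Let $0<\overline\rho_1\leq\varepsilon_0$, and let
$\overline\rho_2$ be an even function on $\mathbb{Z}^d$ such that
\[
\overline\rho_2(0)=0,\qquad
\sum_{x\neq0}|\overline\rho_2(x)-\overline\rho_1^{\,2}|
\leq r\overline\rho_1^{\,2}.
\]
Then there are an activity
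$z\in[\overline\rho_1/2,\,2\overline\rho_1]$ and a potential $\Phi$,
satisfying (\ref{as1})--(\ref{as2}) with $a=c=(1+r)/2$, such that the
system $(z,\Phi)$ has an infinite volume limit with
$\rho_1=\overline\rho_1$ and $\rho_2=\overline\rho_2$.
\end{theorem}

\noindent {\bf Remark 1.} The evenness of $\overline\rho_2$ is tacit
in \cite{K1}. It is necessary, because $\{0,x\}$ is a translate of
$\{0,-x\}$.

\medskip
\noindent {\bf Remark 2.} As in \cite{K1}, the solution is unique
among those with $\|g\|\leq c$ and small $z$. Moreover, the
restriction $r<1$ can be dropped if $\overline\rho_2\geq0$ and $\Phi$
is allowed to be $+\infty$ where $\overline\rho_2$ vanishes. Both
statements are verified at the end of Section \ref{proof}.

\medskip
The proof is arranged as follows. In Section \ref{ks} we express the
correlation functions through a resolvent. In Section \ref{eqs} we
extract equations for $z$ and $g$, and in Section \ref{proof} we solve
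them by a contraction. The one Lipschitz estimate that this requires
is proved in Section \ref{est}.

\section{Correlation Functions and the Kirkwood--Salsburg Matrix}
\label{ks}

Fix $c>0$, and put $\kappa=2e^c$ and $z_0=1/(2\kappa)$. Let
$\mathcal{G}_c$ be the set of functions $g\geq-1$ that satisfy
(\ref{as2}). Since $g(0)$ is fixed, we may regard $\mathcal{G}_c$ as a
closed convex subset of $\ell^1(\mathbb{Z}^d\setminus\{0\})$. For
$u\in\mathbb{Z}^d$ and $Y\in\mathcal{F}$ let
$g_u(Y)=\prod_{y\in Y}g(y-u)$, with $g_u(\emptyset)=1$. Then
\begin{equation}\label{sum}
\sum_{Y\in\mathcal{F}}|g_u(Y)|
=\prod_{y\in\mathbb{Z}^d}\bigl(1+|g(y)|\bigr)\leq\kappa
\qquad\text{for } g\in\mathcal{G}_c .
\end{equation}

We shall use matrices indexed by $\mathcal{F}$ for which the norm
\[
\|M\|=\sup_{X}\sum_{Y}|M(X,Y)|
\]
is finite. They form a Banach algebra, which acts on the bounded
functions on $\mathcal{F}$. Denote by $\min X$ the lexicographically
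first point of a nonempty set $X$. The Kirkwood--Salsburg matrix $K$
is defined by $(Kf)(\emptyset)=0$ and, for $X\neq\emptyset$,
\begin{equation}\label{K}
(Kf)(X)=\sum_{Y\in\mathcal{F}}g_u(Y)\,
f\bigl((X\setminus\{u\})\cup Y\bigr),\qquad u=\min X .
\end{equation}
The set $Y$ may contain $u$ and may meet $X$. By (\ref{sum}) we have
$\|K\|\leq\kappa$. Hence, for $0<z\leq z_0$, the resolvent
\[
G=(I-zK)^{-1}=\sum_{n\geq0}z^nK^n
\]
exists, and $\|G\|\leq2$.

\begin{lemma}\label{res}
If $g\in\mathcal{G}_c$ and $0<z\leq z_0$, then the system has an
infinite volume limit. For all $X\in\mathcal{F}$ and
$x\in\mathbb{Z}^d$,
\begin{equation}\label{rho}
\rho(X)=G(X,\emptyset),
\end{equation}
\begin{equation}\label{cov}
\rho(X\cup\{x\})-\rho_1\rho(X)=\sum_{Y:\,\min Y=x}G(X,Y)\,\rho(Y).
\end{equation}
\end{lemma}

\begin{proof}
Let $u\in\Lambda$ and $S\subseteq\Lambda$. The quantity
\[
z\,w(S)\sum_{Y\subseteq S}g_u(Y)
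=z\,w(S)\prod_{y\in S}\bigl(1+g(y-u)\bigr)
\]
equals $w(S\cup\{u\})$ if $u\notin S$. It vanishes if $u\in S$,
because $g(0)=-1$. Summing over $S\supseteq X$ and normalizing, we get
\begin{equation}\label{add}
z\sum_{Y\in\mathcal{F}}g_u(Y)\,\rho^\Lambda(X\cup Y)=
\begin{cases}
\rho^\Lambda(X\cup\{u\})&\text{if } u\notin X,\\
0&\text{if } u\in X.
\end{cases}
\end{equation}

Let $\delta(X)$ be $1$ for $X=\emptyset$ and $0$ otherwise, and let
$\chi$ be multiplication by the indicator of $X\subseteq\Lambda$. The
first case of (\ref{add}), applied to the set $X\setminus\{u\}$ with
$u=\min X$, gives $\rho^\Lambda=\delta+z\chi K\rho^\Lambda$. Therefore
$\rho^\Lambda=\sum_n z^n(\chi K)^n\delta$. In other words,
$\rho^\Lambda(X)$ is obtained from the absolutely convergent sum
\[
G(X,\emptyset)=\sum_{n\geq0}z^n\sum_{X_0=X,\,X_1,\dots,\,X_n=\emptyset}
K(X_0,X_1)\cdots K(X_{n-1},X_n)
\]
by keeping the terms in which all $X_i$ lie in $\Lambda$. It follows
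that $\rho^\Lambda(X)\to G(X,\emptyset)$. By inclusion--exclusion all
finite-dimensional distributions converge, and their limits, being
consistent, define a measure $\mu$ that satisfies (\ref{rho}). It is
translation invariant, since $K(X+v,Y+v)=K(X,Y)$ for all $v$. By
(\ref{sum}) and dominated convergence, (\ref{add}) holds for $\rho$
and every $u\in\mathbb{Z}^d$.

Now fix $x$ and put $f(X)=\rho(X\cup\{x\})$. For $X\neq\emptyset$,
apply (\ref{add}) to the set $(X\setminus\{u\})\cup\{x\}$ with
$u=\min X$. If $u\neq x$, it gives $z(Kf)(X)=f(X)$. If $u=x$, it gives
$z(Kf)(X)=0$, while $f(X)=\rho(X)$. Also $f(\emptyset)=\rho_1$. Thus
\[
(I-zK)f=\rho_1\delta+p,
\]
where $p(X)=\rho(X)$ if $\min X=x$, and $p(X)=0$ for all other
$X\in\mathcal{F}$. Applying $G$ and using $G\delta=\rho$, we obtain
(\ref{cov}).
\end{proof}

\section{Equations for the Activity and the Potential}\label{eqs}

Given two matrices $M$ and $M'$, define
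\[
\langle M,M'\rangle(x)=\sum_{Y:\,\min Y=x}M(\{0\},Y)\,M'(Y,\emptyset),
\qquad x\neq0 .
\]
A set $Y$ contributes to at most one value of $x$, and so
\begin{equation}\label{bil}
\|\langle M,M'\rangle\|\leq\|M\|\,\|M'\| .
\end{equation}
This inequality is the source of all our $\ell^1$ bounds. Lemma
\ref{res} with $X=\{0\}$ says that
\[
\rho_1=G(\{0\},\emptyset),\qquad
\rho_2(x)-\rho_1^2=\langle G,G\rangle(x)\quad(x\neq0).
\]

Substitute $G=I+zK+z^2N$, where $N=K^2G$. We have
$\langle I,M\rangle=\langle M,I\rangle=0$ for every $M$, since the
sets $\{0\}$ and $\emptyset$ do not occur in the sum. By (\ref{K}),
the entry $K(Y,\emptyset)$ is $1$ if $|Y|=1$ and $0$ otherwise, and
$K(\{0\},\{x\})=g(x)$. Hence $\langle K,K\rangle=g$, and we arrive at
\begin{equation}\label{exp}
\rho_1=z+z^2A,\qquad
\rho_2(x)-\rho_1^2=z^2g(x)+z^3B(x)\quad(x\neq0),
\end{equation}
where
\[
A=N(\{0\},\emptyset),\qquad
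B=\langle K,N\rangle+\langle N,K\rangle+z\langle N,N\rangle .
\]
The function $B$ is even, because $\rho_2$ and $g$ are. The only other
information we need about $A$ and $B$ is the next lemma, which is
proved in Section \ref{est}.

\begin{lemma}\label{lip}
As functions of $(z,g)\in(0,z_0]\times\mathcal{G}_c$, both
$A\in\mathbb{R}$ and $B\in\ell^1(\mathbb{Z}^d\setminus\{0\})$ are
bounded and Lipschitz, with constants that depend only on $c$.
\end{lemma}

\section{Proof of the Main Theorem}\label{proof}

Take $c=(1+r)/2$ and suppose that
$\varepsilon=\overline\rho_1\leq z_0/2$. For $x\neq0$ let
$h(x)=\overline\rho_2(x)/\varepsilon^2-1$, so that $h$ is even and
$\|h\|\leq r$. We look for $z$ in the form $z=\varepsilon s$, with
$(s,g)$ in the set $D=[1/2,2]\times\mathcal{G}_c$. This set is
complete in the metric given by the norm $|s|+\|g\|$. Define
$Q(s,g)=(s',g')$ by
\[
s'=1-\varepsilon s^2A,\qquad
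g'=h-\varepsilon\bigl(s^3B-(1+s)s^2A\,g\bigr),
\]
where $A$ and $B$ are evaluated at $(\varepsilon s,g)$.

The fixed points of $Q$ are exactly the solutions of our problem in
$D$. Indeed, by (\ref{exp}), the equality $s'=s$ is equivalent to
$\rho_1=\varepsilon$. When it holds, $\varepsilon s^2A=1-s$, and
(\ref{exp}) gives
\begin{equation}\label{gap}
g'=h-\varepsilon s^3B+(1-s^2)g
=g+\frac{\overline\rho_2-\rho_2}{\varepsilon^2}
\qquad\text{on } \mathbb{Z}^d\setminus\{0\}.
\end{equation}

The map $Q$ has the form $(1,h)-\varepsilon F$, where $F$ is a
polynomial in $s$, $g$, $A$, and $B$. By Lemma \ref{lip} there is a
constant $L$, depending only on $c$, which bounds both the norm and
the Lipschitz constant of $F$ on $D$. Put
\[
\varepsilon_0=\min\Bigl(\frac{z_0}{2},\,\frac{1-r}{2L}\Bigr).
\]
For $\varepsilon\leq\varepsilon_0$ we have $|s'-1|\leq1/2$ and
$\|g'\|\leq r+(1-r)/2=c$. The function $g'$ is even, and
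$g'(x)\geq-c>-1$ for $x\neq0$. Thus $Q$ maps $D$ into itself, with
Lipschitz constant $\varepsilon L\leq1/2$, and so it has a unique
fixed point $(s,g)$. The activity $z=\varepsilon s$ and the potential
$\Phi=-\ln(1+g)$ have all the properties stated in Theorem
\ref{main}. \qed

\medskip
The rest of this section concerns Remark 2 and is not needed for the
theorem.

\medskip
\noindent {\it Uniqueness.} Suppose that $g\in\mathcal{G}_c$ and
$z\leq1/(4\kappa^2)$ realize the data. Since
$|A|\leq\|N\|\leq2\kappa^2$, the ratio $\varepsilon/z=1+zA$ lies in
$[1/2,3/2]$. Hence $(z/\varepsilon,g)$ belongs to $D$ and is the fixed
point of $Q$.

\medskip
\noindent {\it Arbitrary $r$.} Let $r>0$ and $\overline\rho_2\geq0$.
Take $c=r+1$ and $\varepsilon\leq\min(z_0/2,\,1/(2L))$. Replacing $g'$
by $\max(g',-1)$ increases neither norms nor distances, so the
modified map is a contraction of $D$ into itself. At its fixed point
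we have $s'=s$, and (\ref{gap}) holds. Let $x\neq0$. If $g(x)>-1$,
then $g'(x)=g(x)$. If $g(x)=-1$, then $\rho_2(x)=0$, so (\ref{gap})
gives $g'(x)\geq-1$, and again $g'(x)=g(x)$. Therefore
$\rho_2=\overline\rho_2$, and $\Phi(x)=+\infty$ only if
$\overline\rho_2(x)=0$.

\section{Estimates on the Kirkwood--Salsburg Matrix}\label{est}

\begin{proof}[Proof of Lemma \ref{lip}]
Let $(z,g)$ and $(\tilde z,\tilde g)$ belong to
$(0,z_0]\times\mathcal{G}_c$, and put
$g^t=(1-t)g+t\tilde g\in\mathcal{G}_c$ for $0\leq t\leq1$. The product
rule, the equality $\tilde g(0)=g(0)$, and (\ref{sum}) give
\[
\sum_{Y}\Bigl|\frac{d}{dt}\,g^t_u(Y)\Bigr|
\leq\sum_{y}|\tilde g(y-u)-g(y-u)|
\sum_{Y\ni y}|g^t_u(Y\setminus\{y\})|
\leq\kappa\|\tilde g-g\| .
\]
Integrating in $t$, we see from (\ref{K}) that
$\|\tilde K-K\|\leq\kappa\|\tilde g-g\|$. Since $z_0<1$, the identity
$\tilde G-G=\tilde G(\tilde z\tilde K-zK)G$ now yields
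\[
\|\tilde G-G\|\leq4\kappa\bigl(|\tilde z-z|+\|\tilde g-g\|\bigr).
\]
Thus $z$, $K$, and $G$ are bounded Lipschitz functions of $(z,g)$.
This property is preserved by sums and by bounded linear and bilinear
operations. It therefore passes to $N=K^2G$, to $A$, and, by
(\ref{bil}), to $B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} R. Ambartzumian, H. Sukiasian. {\it Inclusion-Exclusion
and Point Processes.} Acta Appl. Math. 22 (1991), 15--31.

\bibitem{DRS} T. Dorlas, A. Rebenko, B. Savoie. {\it Correlation of
Clusters: Partially Truncated Correlation Functions and Their Decay.}
arXiv:1811.12342.

\bibitem{FKT} F. Frommer, T. Kuna, D. Tsagkarogiannis. {\it An
Inversion Formula for the 2-Body Interaction Given the Correlation
Functions.} arXiv:2604.14681.

\bibitem{GM} G. Gallavotti, S. Miracle-Sol\'e. {\it Correlation
Functions of a Lattice System.} Commun. Math. Phys. 7 (1968),
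274--288.

\bibitem{H1} M. Hanke. {\it Fr\'echet Differentiability of Molecular
Distribution Functions I. $L^\infty$ Analysis.} arXiv:1603.03899.

\bibitem{H2} M. Hanke. {\it Fr\'echet Differentiability of Molecular
Distribution Functions II. The Ursell Function.} arXiv:1603.03900.

\bibitem{K1} L. Koralov. {\it The Existence of Pair Potential
Corresponding to Specified Density and Pair Correlation.} Lett. Math.
Phys. 71 (2005), 135--148; arXiv:0903.0432.

\bibitem{K2} L. Koralov. {\it An Inverse Problem for Gibbs Fields with
Hard Core Potential.} J. Math. Phys. 48 (2007), 053301;
arXiv:0903.0433.

\bibitem{KLS} T. Kuna, J. Lebowitz, E. Speer. {\it Realizability of
Point Processes.} J. Stat. Phys. 129 (2007), 417--439.

\bibitem{R} D. Ruelle. {\it Statistical Mechanics: Rigorous Results.}
W. A. Benjamin, 1969.

\end{thebibliography}

\end{document}
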